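# Splitting and fibration theorems for geometrically formal Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compact Kähler manifolds on which products of harmonic $(1,1)$-forms are harmonic, in every dimension and with no assumption on the curvature. If the fundamental group is amenable, the metric splits locally according to the sign of $c_1$, and harmonic $(1,1)$-forms are parallel on the non-negative part. A simply connected example is therefore a product of Fano manifolds with $b_2=1$, Calabi–Yau or hyperkähler manifolds with $h^{1,1}=1$, and manifolds with ample canonical bundle. A projective example, with any fundamental group, is a smooth fibration in Fano manifolds over a base with semipositive canonical bundle. Examples show that amenability cannot be dropped and that harmonic $3$-forms of a formal Kähler metric need not be parallel.

## 1. Introduction

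A Riemannian metric on a closed oriented manifold is *formal* if the wedge product of any two harmonic forms is harmonic [Ko]. This holds when all harmonic forms are parallel. Kotschick and Nagy have suggested that formality should be regarded as a weak form of holonomy reduction. We ask when, in Kähler geometry, it forces an actual reduction. Only the following consequence of formality will be needed.

**Definition 1.1.** A compact connected Kähler manifold $(M,g,J)$ is *$(1,1)$-formal* if the product of any two harmonic $(1,1)$-forms is harmonic.

The formal and the $2$-formal metrics of [Na] have this property. Nagy showed that it forces every real harmonic $(1,1)$-form to have constant eigenvalues and integrable eigenbundles. He deduced that $h^{1,1}=1$ for a locally irreducible $2$-formal metric with constant scalar curvature and $Ric\ge0$ [Na, Theorem 4.1]. The curvature assumptions enter through the splitting theorem of [ADM], which rests on Sekigawa's integral formula [Se].

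Formality itself gives little control of the curvature. For instance, every Kähler metric on $\mathbb{CP}^n$ is formal. Our first result has no curvature hypothesis. Let
$$TM=E_+\oplus E_0\oplus E_-$$
be the decomposition given by the positive, zero and negative eigenvalues of the harmonic representative of $c_1(M)$.

**Theorem 1.1.** *Let $(M,g,J)$ be $(1,1)$-formal with amenable fundamental group. Then $E_+$, $E_0$ and $E_-$ are parallel, and so is the restriction to $E_+\oplus E_0$ of every harmonic $(1,1)$-form. In particular, if $g$ is locally irreducible, then $h^{1,1}(M)=1$ or $K_M$ is ample.*

**Theorem 1.2.** *A simply connected $(1,1)$-formal Kähler manifold is a Riemannian and holomorphic product of irreducible $(1,1)$-formal factors, each of one of the following kinds:*

*(i) a Fano manifold with $b_2=1$;*

*(ii) a manifold with trivial canonical bundle and $h^{1,1}=1$;*

*(iii) a manifold with ample canonical bundle on which every non-constant holomorphic map to a projective space is finite.*

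*Conversely, every Kähler product of compact simply connected Kähler manifolds with $h^{1,1}=1$ is $(1,1)$-formal.*

When no factor of the third kind occurs, this determines all $(1,1)$-formal metrics. For an arbitrary fundamental group, the product is replaced by a fibration.

**Theorem 1.3.** *Let $(M,g,J)$ be projective and $(1,1)$-formal. There is a holomorphic Riemannian submersion $\pi:M\to Y$ onto a smooth projective manifold such that:*

*(i) each fibre is a Kähler product of Fano manifolds;*

*(ii) $K_Y$ has a smooth Hermitian metric of semipositive curvature;*

*(iii) $Y$ is $(1,1)$-formal, and it is $2$-formal or formal whenever $M$ is.*

*In particular, if $M$ is rationally connected, it is a product of Fano manifolds with $b_2=1$.*

Projectivity is automatic for locally irreducible $2$-formal metrics which are not hyperkähler, since these have $h^{2,0}=0$ [Na, Theorem 4.2]. Our last result shows the limits of such statements.

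**Theorem 1.4.** *(i) There is a locally irreducible, projective, $2$-formal Kähler manifold with $b_2=2$ and $E_+\neq0$. Thus amenability is needed in Theorem 1.1, and the fibration of Theorem 1.3 need not be holomorphically locally trivial.*

*(ii) There is a formal Kähler manifold of complex dimension $5$ whose harmonic forms of degree at most $2$ are parallel, but which has a non-parallel harmonic $3$-form.*

These results fall short of a full classification. We do not know whether a factor of the third kind in Theorem 1.2 must have $h^{1,1}=1$; Proposition 3.1 only restricts the possibilities. Nor do we decide Nagy's question whether an irreducible hyperkähler metric can be formal.

Among related results, Huybrechts studied products of harmonic $(1,1)$-forms on Calabi–Yau manifolds [Hu]. Grosjean and Nagy proved that holomorphic forms of a formal Kähler metric are parallel [GN]. Complex surfaces are treated in [Sf] and flag manifolds in [Fl]. Beauville's conjecture on split tangent bundles [Be] concerns holomorphic summands, and the difficulty here is that the eigenbundles of a harmonic form need not be holomorphic.

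Section 2 contains the two main steps. The first is a vanishing theorem in which an $L^2$ estimate along the leaves replaces Sekigawa's formula, so that only the class $c_1(M)$ matters. The second uses amenability. Theorems 1.1 and 1.2 are proved in section 3, Theorem 1.3 in section 4, and Theorem 1.4 in section 5.

## 2. Almost Kähler splittings

In this section $(M,g,J)$ is any compact Kähler manifold, with Kähler form $\omega$ and Ricci form $\rho$. Ranks and dimensions are complex.

**Definition 2.1.** An *almost Kähler splitting* is an orthogonal $J$-invariant decomposition $TM=E\oplus F$ such that the components $\omega_E$ and $\omega_F$ of $\omega$ are closed.

Equivalently, reversing $J$ on $F$ gives an almost Kähler structure. Let $p$ and $q$ be the ranks of $E$ and $F$. Each summand is the kernel of a closed form, so each is integrable, with complex leaves. Since $\omega_E^p$ is closed, Stokes' theorem gives
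$$\int_M d_F\eta\wedge\omega_E^p=0\tag{2.1}$$
for every $(2q-1)$-form $\eta$ along $F$, where $d_F$ is the leafwise differential. We may therefore integrate by parts along $F$ with respect to the Riemannian measure of $M$. The same holds for $E$.

We first recall the transverse geometry of $F$. It goes back to the work of Bedford and Kalka on Monge–Ampère foliations [BK].

Along a leaf $L$ of $F$, the bundle $V=TM/F$ has the flat Bott connection, which preserves the symplectic form $\omega_E$. Let $N=V^{1,0}$ be the holomorphic normal bundle of $L$. In holomorphic coordinates where $L=\{w=0\}$, the nearby plaques are graphs of holomorphic maps. Differentiating such a family of graphs shows that a flat section of $V$ has holomorphic $(1,0)$-part. Hence $N^*$ is a holomorphic subbundle of the flat bundle $V^*\otimes\mathbb C$.

Thus $V^*$ is a real polarized variation of Hodge structure of weight one along $L$. Its Hodge bundle is $N^*$, and its Hodge metric is induced by $g$. Locally it is given by a holomorphic *period map* from $L$ to the Siegel space of complex structures compatible with $\omega_E$. Let $\theta$ be the differential of this map, viewed as a leafwise $(1,0)$-form with values in $\mathrm{Hom}(N^*,N)=N\otimes N$. It is a smooth tensor on $M$.

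We use the following standard consequences of flatness [Gr].

(a) The form $\theta$ is holomorphic along the leaves and closed for the Chern connection.

(b) The curvature of $N^*$, as a Hermitian form on $F^{1,0}\otimes N^*$, is
$$\sum v_a\otimes u_a\longmapsto\Big|\sum\theta(v_a)u_a\Big|^2 .$$
In particular $N^*$ is Nakano semipositive.

Let $P$ be the curvature form of $\det N^*$. By (b), it corresponds to the Hermitian form $v\mapsto|\theta(v)|^2$. It is the pull-back of an invariant Kähler form on Siegel space. By adjunction, the Ricci form of the leaves is
$$\rho_F=\rho|_F+P.\tag{2.2}$$

**Lemma 2.1.** *The following are equivalent: $P=0$; the leaves of $E$ are totally geodesic; $F$ is a holomorphic subbundle of $TM$. The splitting is parallel if and only if both summands are holomorphic.*

**Proof.** The form $P$ vanishes exactly when the Bott connection preserves $J$ on $V$. Since it preserves $\omega_E$, this says that $(\mathcal L_Ug)(X,Y)=0$ for $U$ in $F$ and $X,Y$ in $E$. As $E$ is integrable, this is the vanishing of its second fundamental form.

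For $U$ in $F^{1,0}$ and $X,Y$ in $E^{1,0}$ we have
$$g(\nabla_{\bar X}U,\bar Y)=-g(U,\nabla_{\bar X}\bar Y).$$
The second fundamental form of a complex submanifold is complex bilinear, and $F$ is holomorphic along its own leaves. This gives the second equivalence. Finally, an orthogonal splitting with both summands totally geodesic is parallel. ∎

**Proposition 2.1.** *Let $TM=E\oplus F$ be an almost Kähler splitting. Suppose that $c_1(M)$ is represented by a smooth real closed $(1,1)$-form whose restriction to $F$ is semipositive. Then $F$ is holomorphic.*

**Proof.** By the $\partial\bar\partial$-lemma there is $f\in C^\infty(M)$ such that $\rho+i\partial\bar\partial f$ is semipositive on $F$. In the rest of the proof all operators act along the leaves of $F$. By (2.2),
$$\rho_F+i\partial\bar\partial f\ge P.\tag{2.3}$$

Put $H=N^*\otimes N^*$. It is Nakano semipositive by (b). The conjugate $\bar\theta$ is an $H$-valued $(0,1)$-form, and (a) gives
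$$\bar\partial\bar\theta=0,\qquad\bar\partial^*\bar\theta=0,\tag{2.4}$$
where the adjoint is unweighted. We shall show that $\bar\theta$ is $\bar\partial$-exact, by Hörmander's method (see [De, Chapter VIII]).

Let $\|\cdot\|_f$ denote the $L^2$ norm on $M$ with weight $e^{-f}$, and let $\bar\partial_f^*$ be the corresponding adjoint. Let $\eta$ be a smooth $H$-valued leafwise $(0,1)$-form. Using a unitary frame of $F^{1,0}$, with index $j$, and dual unitary frames of $H$ and $H^*$, with indices $a,b$, define
$$Q_\eta^{ab}=\sum_j\eta^a_{\bar j}\,\theta^b_j .$$

Apply the Bochner–Kodaira–Nakano identity on the leaves and integrate over $M$, using (2.1). Its curvature term is the sum of the curvature of $H$ and of $\rho_F+i\partial\bar\partial f$, evaluated on $\eta$. The first contribution is non-negative. By (2.3), the second is at least that of $P$, which equals $|Q_\eta|^2$. Hence
$$\|Q_\eta\|_f^2\le\|\bar\partial\eta\|_f^2+\|\bar\partial_f^*\eta\|_f^2 .$$
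The pointwise product $\langle\eta,\bar\theta\rangle$ is the trace of $Q_\eta$. Since $M$ is compact, we obtain
$$|(\eta,\bar\theta)_f|^2\le C\big(\|\bar\partial\eta\|_f^2+\|\bar\partial_f^*\eta\|_f^2\big).\tag{2.5}$$
Friedrichs' lemma holds for any first order operator on a closed manifold. It extends (2.5) to all $L^2$ forms in the domains of both operators.

Now let $\eta$ be in the domain of $\bar\partial_f^*$, and let $\eta_1$ be its weighted orthogonal projection onto $\ker\bar\partial$. The difference $\eta-\eta_1$ is orthogonal to $\bar\theta$ and to the image of $\bar\partial$, so it is killed by $\bar\partial^*_f$. Applying (2.5) to $\eta_1$ gives
$$|(\eta,\bar\theta)_f|^2\le C\|\bar\partial_f^*\eta\|_f^2 .$$
By the Hahn–Banach and Riesz theorems, $\bar\theta=\bar\partial u$ weakly for some $u\in L^2(M,H)$.

Finally we return to the unweighted product. By (2.4),
$$\|\bar\theta\|^2=(\bar\partial u,\bar\theta)=(u,\bar\partial^*\bar\theta)=0 .$$
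So $P=0$, and Lemma 2.1 applies. ∎

**Proposition 2.2.** *Let $TM=E\oplus F$ be an almost Kähler splitting with $F$ holomorphic. If $\pi_1(M)$ is amenable, the splitting is parallel.*

**Proof.** By Lemma 2.1, $E$ is totally geodesic. We use the following theorem of Blumenthal and Hebda [BH]. If a complete Riemannian manifold carries a totally geodesic foliation with integrable orthogonal distribution, then its universal cover is diffeomorphic to a product, and the two foliations lift to the product foliations. So $\widetilde M=L\times B$, with $F$ tangent to $L$ and $E$ tangent to $B$.

Exchange the roles of the two summands, and let $P'\ge0$ be the resulting curvature form along the leaves of $E$. We must show that $P'=0$.

Along $\{y\}\times B$, the Bott connection is the trivial connection on $T_yL$. The period map is therefore defined on the whole leaf. Fix $b_0\in B$, and realize the Siegel space of $T_yL$ as
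$$\{Z=Z^t:\ I-Z\bar Z>0\},$$
with the period of $(y,b_0)$ at the origin. The invariant Kähler form has the potential $-\log\det(I-Z\bar Z)$. This potential is invariant under the stabilizer of the origin, so it pulls back to a well-defined smooth function $\varphi$ on $\widetilde M$, with $P'=i\partial_E\bar\partial_E\varphi$.

The gradient of this potential is bounded for the invariant metric, which is the Kähler hyperbolicity of Siegel space [Gm]. Indeed, at $Z=\mathrm{diag}(r_j)$ its squared norm is a fixed multiple of $\sum r_j^2$. The differential of the period map is bounded as well, because $P'$ is defined on the compact manifold $M$. Hence $P'$ has a bounded primitive along $E$ on $\widetilde M$.

For large $C$, the set
$$\mathcal K=\{\beta\in L^\infty(\widetilde M,E^*):\ |\beta|\le C,\ d_E\beta=P'\text{ weakly}\}$$
is thus non-empty. It is convex, weak-$*$ compact and invariant under $\pi_1(M)$. By amenability it contains a fixed point, which descends to $M$. The leafwise Stokes formula then gives
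$$\int_MP'\wedge\omega_E^{p-1}\wedge\omega_F^q=0 .$$
Since $P'\ge0$, it vanishes. By Lemma 2.1 the splitting is parallel. ∎

## 3. The splitting theorems

From now on $M$ is $(1,1)$-formal, of dimension $n$. Let $\mathcal S$ be the space of symmetric $J$-linear endomorphisms $S$ of $TM$ for which $\omega_S=g(JS\,\cdot,\cdot)$ is harmonic. Part (i) of the next lemma is due to Nagy [Na, section 3]. We include the argument, since our hypothesis is slightly weaker than his.

**Lemma 3.1.** *(i) The space $\mathcal S$ is closed under $\{S,T\}=ST+TS$. Its elements have constant eigenvalues, and their spectral projectors belong to $\mathcal S$.*

*(ii) The image and kernel of a projector $e\in\mathcal S$ form an almost Kähler splitting, and $eSe\in\mathcal S$ for all $S\in\mathcal S$.*

*(iii) The class $[\omega_S]$ is Kähler if and only if $S>0$, and nef if and only if $S\ge0$.*

**Proof.** (i) The contraction $\Lambda$ with $\omega$ preserves harmonic forms, so $\Lambda\omega_S$ is constant. The identity
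$$\Lambda(\omega_S\wedge\omega_T)=(\Lambda\omega_S)\,\omega_T+(\Lambda\omega_T)\,\omega_S-\omega_{\{S,T\}}$$
then shows that $\{S,T\}\in\mathcal S$. All powers of $S$ therefore lie in $\mathcal S$ and have constant trace. So the eigenvalues are constant, and the spectral projectors are polynomials in $S$ with constant coefficients.

(ii) The forms $\omega_e$ and $\omega-\omega_e$ are closed, and $2eSe=\{e,\{e,S\}\}-\{e,S\}$.

(iii) If $S>0$, then $\omega_S$ is a Kähler form. Otherwise the segment from the identity to $S$ contains a singular element $T$, and $\int_M\omega_T^n=0$. By convexity of the Kähler cone, $[\omega_S]$ is then not Kähler. Taking closures gives the statement on nef classes. ∎

**Proof of Theorem 1.1.** Let $F$ be the image of a projector in $\mathcal S$, and suppose that $F\subseteq E_+\oplus E_0$. The harmonic representative of $c_1(M)$ is semipositive on $F$. So $F$ is holomorphic by Proposition 2.1, and parallel by Proposition 2.2. This applies to $E_+$ and $E_0$, and it follows that $E_-$ is parallel too.

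Let $e$ be the projector onto $E_+\oplus E_0$, and let $S\in\mathcal S$. The eigenbundles of $eSe$ for non-zero eigenvalues lie in $E_+\oplus E_0$, so they are parallel. Hence $eSe$ is parallel.

Suppose now that $g$ is locally irreducible. If $E_-=TM$, then $K_M$ is ample. Otherwise $E_-=0$, so every element of $\mathcal S$ is parallel, hence scalar. ∎

**Proof of Theorem 1.2.** By de Rham's theorem, $M$ is a product of irreducible, compact, simply connected Kähler manifolds. A form on a factor is harmonic if and only if its pull-back is, so each factor is $(1,1)$-formal. We may thus assume that $M$ is irreducible.

If $K_M$ is not ample, Theorem 1.1 gives $h^{1,1}=1$, so $c_1(M)=\lambda[\omega]$ with $\lambda\ge0$. For $\lambda>0$ the manifold is Fano, so $h^{2,0}=0$ and $b_2=1$. For $\lambda=0$ the canonical bundle is trivial, because $M$ is simply connected.

It remains to consider a non-constant holomorphic map $\phi:M\to\mathbb{CP}^m$. Let $p\geq 1$ be its generic rank, and let $\eta$ be the pull-back of the Fubini–Study form. Then $[\eta]^p\ne0$ and $[\eta]^{p+1}=0$. By Lemma 3.1, the harmonic representative $\omega_S$ of $[\eta]$ is semipositive of constant rank, and this rank must be $p$.

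Suppose that $p<n$, and put $F=\ker S$. We have
$$\int_M\eta\wedge\omega_S^p\wedge\omega^{n-p-1}=0.\tag{3.1}$$
The integrand is a positive multiple of the trace of $\eta|_F$, so $F\subseteq\ker d\phi$. Equality holds on the dense open set where $\phi$ has rank $p$. Thus $F$ is holomorphic there, and everywhere by continuity. Proposition 2.2 now contradicts irreducibility. Hence $p=n$, the class $[\eta]$ is Kähler, and $\phi$ is finite.

For the converse, the harmonic $(1,1)$-forms of such a product are spanned by the Kähler forms of the factors, which are parallel. ∎

The period map also gives a restriction which is independent of the sign of $c_1$. Call a non-zero projector $e\in\mathcal S$ *primitive* if $e\mathcal Se=\mathbb Re$.

**Proposition 3.1.** *Let $F$ be the image of a primitive projector, of rank $q$ and corank $p$. If $q>p(p+1)/2$, then $F$ is holomorphic. If moreover $\pi_1(M)$ is amenable, $F$ is parallel.*

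**Proof.** Let $E=F^\perp$, and let $x$ be the harmonic representative of $-2\pi c_1(E)$. This class also contains a form whose restriction to $F$ is $P$. Therefore
$$\int_MP^k\wedge\omega_F^{q-k}\wedge\omega_E^p=\int_Mx^k\wedge\omega_F^{q-k}\wedge\omega_E^p,\qquad 1\le k\le q.$$
Since the projector is primitive, $x|_F=c\,\omega_F+\sigma+\bar\sigma$, with $c$ constant and $\sigma$ of type $(2,0)$. The case $k=1$ shows that $c\ge0$, with equality only if $P=0$.

Siegel space has dimension $p(p+1)/2<q$, so $P^q=0$. On the other hand $(x|_F)^q\ge c^q\omega_F^q$, because each $\sigma^j\wedge\bar\sigma^j\wedge\omega_F^{q-2j}$ is non-negative. The case $k=q$ gives $c=0$. We conclude by Lemma 2.1 and Proposition 2.2. ∎

## 4. The projective case

**Proof of Theorem 1.3.** Suppose that $K_M$ is not nef. The cone and contraction theorems [KM, Theorem 3.7] give a morphism $\phi:M\to M_1$ onto a normal projective variety. It has connected fibres, it contracts some curve, and $-K_M$ is ample on every fibre.

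Embed $M_1$ in a projective space, and define $\eta$, $S$ and $F=\ker S$ as in the proof of Theorem 1.2. The semipositive form $\omega_S$ has zero integral on every contracted curve, so such curves are tangent to $F$. Hence $F\neq0$, and every fibre lies in a leaf. Conversely, (3.1) shows that $\phi$ is constant on the leaves. So the leaves of $F$ are exactly the fibres of $\phi$.

Each leaf is therefore compact. It is Fano by (2.2), and hence simply connected. Its period map is then a holomorphic map from a compact manifold to a bounded domain, so it is constant. By Lemma 2.1, $F$ is holomorphic.

By Reeb's stability theorem, the leaf space is a complex manifold and the projection onto it is a holomorphic submersion. This manifold is $M_1$, since $M_1$ is normal. For $E=F^\perp$, the closed form $\omega_E$ descends to a Kähler form on $M_1$, for which $\phi$ is a Riemannian submersion.

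For a form $\alpha$ on $M_1$ we have
$$*\phi^*\alpha=\phi^*(*\alpha)\wedge\omega_F^q/q!\,.$$
Since $\omega_F$ is closed, $\alpha$ is harmonic if and only if $\phi^*\alpha$ is. Thus $M_1$ inherits each of the three formality properties from $M$.

The dimension has dropped, so after finitely many steps we reach a manifold $Y$ with $K_Y$ nef. By Lemma 3.1 (iii), the harmonic representative of $c_1(K_Y)$ is semipositive. Together with the $\partial\bar\partial$-lemma, this proves (ii) and (iii).

Let $Z$ be a fibre of the composite map $\pi:M\to Y$. It is an iterated bundle with Fano fibres, so it is simply connected. The restrictions of $\omega_F$ and $\omega_E$ define an almost Kähler splitting of $TZ$ in which $F$ is holomorphic. By Proposition 2.2 and de Rham's theorem, $Z$ is the Kähler product of a fibre of $\phi$ and a fibre of $M_1\to Y$. Induction gives (i).

Finally, if $M$ is rationally connected, so is $Y$. Since $K_Y$ is nef, $Y$ is a point. Then $M$ is Fano, and Theorem 1.2 applies. ∎

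## 5. Examples

The two examples below prove Theorem 1.4.

**Example 5.1.** Let $X\to C$ be a Kodaira fibration, that is, a smooth non-isotrivial family of curves over a compact curve. After a base change we may assume that it has a section $s$. Let $\pi:M\to C$ be the relative moduli space of stable bundles of rank $2$ with determinant $\mathcal O(s)$.

We use three classical facts.

- The family $\pi$ is smooth and projective. Its fibres are Fano manifolds with $b_2=1$, and each fibre determines the underlying curve [MN].
- Each fibre is identified with the space of conjugacy classes of $SU(2)$-representations of the fundamental group of the punctured curve, with monodromy $-1$ at the puncture [NS].
- This space has a symplectic form which depends only on the topology of the curve, and which is a Kähler form on the moduli space [AB].

So $\pi$ is a flat symplectic bundle, as in [Hi]. The symplectic forms of the fibres fit together into a closed form $\omega_F$, whose kernel $E$ is the flat horizontal distribution.

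The leaves of $E$ are complex curves. Indeed, over a disc in $C$, a fixed representation defines a flat bundle on the complement of $s$. Its Deligne extension across $s$ is a holomorphic family of stable bundles, hence a holomorphic section of $\pi$. It follows that $\omega_F$ has type $(1,1)$. If $\omega_E$ is the pull-back of a Kähler form on $C$, then $\omega=\omega_E+\omega_F$ is a Kähler form on $M$.

The Hodge star of a monomial in $\omega_E$ and $\omega_F$ is a constant multiple of another such monomial. All these monomials are therefore harmonic. The Leray spectral sequence gives $b_2(M)=2$, so the metric is $2$-formal. The harmonic representative of $c_1(M)$ is a combination of $\omega_E$ and $\omega_F$. Its coefficient on $\omega_F$ is positive because the fibres are Fano, so $E_+\neq 0$.

If $\omega_F$ were parallel, all fibres of $\pi$ would be isomorphic and $X\to C$ would be isotrivial. So the only parallel $2$-forms are the multiples of $\omega$. The same holds on every finite cover of $M$, since such a cover comes from a cover of $C$. As $M$ is not flat, it is locally irreducible.

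**Example 5.2.** Let $W$ be the two-dimensional irreducible representation of $S_3$, and let $\zeta=e^{2\pi i/3}$. The group $S_3$ acts on the following three manifolds.

- On the genus two curve $\Sigma:\ y^2=x^6+1$, it acts through $(x,y)\mapsto(\zeta x,y)$ and $(x,y)\mapsto(1/x,y/x^3)$. The forms $dx/y$ and $x\,dx/y$ show that $H^{1,0}(\Sigma)\cong W$.
- On $T=\mathbb C/\mathbb Z[\zeta]$, it acts by the maps $z\mapsto\pm z+k/(1-\zeta)$, $k\in\mathbb Z$. These commute with multiplication by $\zeta$.
- On the flat abelian surface $A=\{v\in T^3:v_1+v_2+v_3=0\}$, it permutes the coordinates.

We have $H^{2,0}(A)\cong\mathrm{sgn}$ and $H^{1,1}(A)\cong1\oplus\mathrm{sgn}\oplus W$. The copy of $W$ is spanned by real, constant, primitive forms $e_1,e_2$, which we normalize by $e_j\wedge e_k=-\delta_{jk}\,\omega_A^2$.

Choose a basis $\theta_1,\theta_2$ of $H^{1,0}(\Sigma)$ which transforms by the same orthogonal matrices as $e_1,e_2$. These two forms have no common zero, so
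$$\omega_\Sigma=i(\theta_1\wedge\bar\theta_1+\theta_2\wedge\bar\theta_2)$$
is an invariant Kähler form on $\Sigma$.

Let $G=S_3\times\mathbb Z_6$ act on $\Sigma\times A\times T$, with a generator of $\mathbb Z_6$ acting by $(\mathrm{id},-1,\zeta)$. Let $G$ act on a further elliptic curve $T'$ by translations, through an embedding of its abelianization $\mathbb Z_2\times\mathbb Z_6$. The only non-trivial elements with a fixed point on $T'$ are the two $3$-cycles, and they act freely on $T$. Hence
$$M=(\Sigma\times A\times T\times T')/G$$
is a compact Kähler manifold of dimension $5$.

Its harmonic forms are the $G$-invariant harmonic forms of the product. Invariance under $\mathbb Z_6$ removes the forms of odd degree on $A$ or on $T$. Taking $S_3$-invariants, we find that the harmonic forms are spanned by two kinds of forms. The first are the products of the parallel forms $\omega_\Sigma$, $\omega_A$, $\omega_T$ and the constant forms on $T'$. The second are the products of these with
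$$\alpha=\theta_1\wedge e_1+\theta_2\wedge e_2$$
or with $\bar\alpha$. We have
$$\alpha\wedge\omega_\Sigma=\alpha\wedge\omega_A=\alpha\wedge\alpha=0,\qquad\alpha\wedge\bar\alpha=i\,\omega_\Sigma\wedge\omega_A^2 .$$
So the metric is formal, and its harmonic forms of degree at most $2$ are parallel. The form $\alpha$ is not parallel, because $e_1,e_2$ are parallel and $\theta_1$ has zeros.
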